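\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\epsilon}
\newcommand{\nint}[1]{\lceil #1\rceil}

\begin{document}

\title[Nil Bohr$_0$-sets and interpolation]{Nil Bohr$_0$-sets, multiple recurrence and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Shao and Ye showed that every Nil$_d$ Bohr$_0$-set contains all
common differences of the $(d+1)$-term progressions in some syndetic set,
and that the syndetic set can be taken from a minimal $d$-step nilsystem.
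Their proof goes through generalized polynomials.

In this paper the theorem is proved directly, by running $d+1$ copies of a
nilrotation at the speeds $1,\frac12,\ldots,\frac1{d+1}$ and applying
Lagrange interpolation. A short independent proof is also given for their
characterization of Nil$_d$ Bohr$_0$-sets by generalized polynomials of
degree at most $d$.
\end{abstract}

\maketitle

\section{Introduction}

Every Bohr$_0$-set contains the difference set of a syndetic set, and the
study of the converse goes back to Veech \cite{V}. When differences are
replaced by common differences of longer progressions, rotations have to be
replaced by nilsystems. The corresponding sets of integers were defined by
Host and Kra \cite{HK}, and their relation to progressions was established
by Huang, Shao and Ye \cite{HSY11,HSY16}. The purpose of this paper is to
give short proofs of the main results of \cite{HSY11}.

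\subsection{Nil-Bohr sets}
For a system $(X,T)$, a point $x\in X$ and a set $U\subset X$, put
$N(x,U)=\{n\in\Z:T^nx\in U\}$. A {\em Nil$_d$ Bohr$_0$-set} is a subset of
$\Z$ containing some $N(x,U)$, where $(X,T)$ is a $d$-step nilsystem and $U$
is an open neighborhood of $x$. We write $\F_{d,0}$ for the family of these
sets. The following was asked, and answered affirmatively, in \cite{HSY11}.

\medskip
\noindent{\bf Problem:} {\em Does each $A\in\F_{d,0}$ contain
$\{n\in\Z:S\cap(S-n)\cap\ldots\cap(S-dn)\neq\emptyset\}$ for a suitable
syndetic set $S$?}
\medskip

The converse question was also raised there. For $d\ge2$ it has a negative
answer, by an example of Alweiss \cite{A}; see also \cite{G}.

\subsection{Main results}
The answer to the Problem comes from the following dynamical statement,
which is the main theorem of \cite{HSY11}. We keep the lettering of that
paper.

\medskip
\noindent{\bf Theorem A}: {\em For every $d\in\N$ and every $A\in\F_{d,0}$
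one can find a minimal $d$-step nilsystem $(X,T)$ and a nonempty open set
$U\subset X$ such that
$$\{n\in\Z:U\cap T^{-n}U\cap\ldots\cap T^{-dn}U\neq\emptyset\}\subset A.$$}

Write $A\in\F_{GP_d}$ if there are $\ep>0$ and generalized polynomials
$P_1,\ldots,P_l$ of degree at most $d$ (see \S\ref{sec-gp}) such that $A$
contains every $n$ for which all the $P_i(n)$ are at distance less than
$\ep$ from $\Z$.

\medskip
\noindent{\bf Theorem B}: {\em $\F_{d,0}=\F_{GP_d}$ for every $d\in\N$.}
\medskip

We refer to the inclusion $\F_{d,0}\subset\F_{GP_d}$ as Theorem B(1) and to
the opposite one as Theorem B(2). Theorems A and B(2) together give

\medskip
\noindent{\bf Theorem C}: {\em The conclusion of Theorem A holds for every
$A\in\F_{GP_d}$.}
\medskip

Theorem A also has a consequence for sets of recurrence (see
\S\ref{sec-app}).

\medskip
\noindent{\bf Corollary D}: {\em
$\F_{Poi_d}\subset\F_{Bir_d}\subset\F_{d,0}^*$ for every $d\in\N$.}
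\medskip

The only earlier proof of Theorem A known to us is that of
\cite{HSY11,HSY16}, where it is deduced from Theorems B and C. That route
reduces generalized polynomials to special ones, and then uses induction on
$d$ and long computations with unitriangular matrices.

Our proof of Theorem A needs none of these steps. It rests on the identity
\begin{equation}\label{eq-key}
\frac{m+in}{i}=n+\frac1i\,m,\qquad i=1,\ldots,d+1.
\end{equation}
Embed the nilrotation in a flow, and observe a copy running at speed $1/i$
at the $i$-th term of a progression. By \eqref{eq-key} we see the original
flow at the times $n+sm$, for $d+1$ fixed values of $s$. Interpolation to
$s=0$ then gives its position at time $n$.

Theorem B is proved separately. For Theorem B(2) we give each bracket its
own variable. The required nilrotation is then a translation of Euclidean
space, conjugated by a polynomial change of variables.

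Apart from basic Lie theory, the proofs use only the three standard facts
listed in \S\ref{sec-facts}, which \cite{HSY11} also takes as background.

\begin{rem}
The device of using several speeds is due to Frantzikinakis
\cite[Proposition 2.4]{Fr}. With speeds proportional to $1,\ldots,d+1$, he
approximates $d$-step nilsequences by correlation sequences with the
iterates $(d+1)!\,n/i$. His tool is a lemma of Green and Tao
\cite[Lemma 2.3]{Fr}, by which $d+1$ consecutive points of an orbit in a
$d$-step nilmanifold determine the preceding one continuously. He remarks
that the iterates $n,2n,\ldots,(d+1)n$ would require a variant of that lemma
for unequally spaced points. Lemma \ref{lem-int} below is such a variant,
valid near the base point after passing to a finite cover.

Interpolation is present in \cite{HSY11} in the form of a Vandermonde
system. Closer to Lemma \ref{lem-int} is the work of Alweiss and Farhangi
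\cite{AF}, who interpolate integer corrections of polynomial curves in
unitriangular groups to show that $2$-large sets meet all Nil$_d$
Bohr$_0$-sets. They work with long progressions, and start from the
description by special generalized polynomials in \cite{HSY16}.
\end{rem}

\begin{rem}
Bergelson and Leibman \cite{BL} represented bounded generalized polynomials
on nilmanifolds; the point of Theorem B is that the step matches the degree.
Our proof of Theorem B(1) is the rounding argument of \cite{HSY11},
shortened by using a single coordinate system. The group used for Theorem
B(2) is known as the translation group of a free nilspace
\cite[\S3.3]{CGS}. A related construction of nilsequences from spaces of
polynomials appears in the work of Manners \cite{Man}.
\end{rem}

\subsection{Organization of the paper}
Section \ref{sec-pre} fixes notation. Sections \ref{sec-nil} and
\ref{sec-gp} put nilsystems and generalized polynomials into convenient
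forms. Theorem A is proved in Section \ref{sec-A}, which can be read
directly after Section \ref{sec-nil}. Sections \ref{sec-B1} and \ref{sec-B2}
contain the two halves of Theorem B, and Section \ref{sec-app} contains the
consequences of Theorem A.

\section{Preliminaries}\label{sec-pre}

\subsection{Basic notions}
By a {\em system} $(X,T)$ we mean a homeomorphism $T$ of a compact metric
space $X$. It is {\em minimal} if all orbits are dense. In that case
$N(x,U)$ is {\em syndetic}, that is, has bounded gaps, whenever $U$ is open
and nonempty.

For a vector $x$ we put $|x|=\max_j|x_j|$, and $e_j$ denotes the $j$-th unit
vector. As in \cite{HSY11}, $\nint t$ is the integer {\em nearest} to
$t\in\R$ (the smaller one in case of a tie), and $\|t\|=|t-\nint t|$.

\subsection{Weights}\label{sec-weights}
Suppose that each variable $x_j$ has been given a weight $w_j\in\N$. The
monomial $\prod_jx_j^{k_j}$ then has weight $\sum_jk_jw_j$. A real
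polynomial has {\em weight at most $b$} if all its monomials do, and $\PP_b$
is the space of such polynomials. Thus $\PP_0=\R$ and $\PP_{-1}=\{0\}$.

If $f\in\PP_b$ and each $x_j$ is replaced by a polynomial of weight at most
$w_j$, the result has weight at most $b$. In particular, if each $x_j$ is
replaced by a polynomial of degree at most $w_j$ in one variable, the result
has degree at most $b$.

\section{Nilsystems}\label{sec-nil}

In this section we describe a Nil$_d$ Bohr$_0$-set in exponential
coordinates.

\subsection{Nilmanifolds and nilsystems}\label{sec-facts}
A subgroup of a Lie group is {\em uniform} if it is discrete and cocompact.
Let $\Gamma$ be a uniform subgroup of a Lie group $G$ which is $d$-step
nilpotent, that is, nilpotent of class at most $d$. The space $G/\Gamma$,
with the left translation by some $a\in G$, is a {\em basic $d$-step
nilsystem}. A {\em $d$-step nilsystem} is an inverse limit of basic ones. We
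use the following facts.

\begin{enumerate}
\item[(F1)] The orbit closure of any point in a basic $d$-step nilsystem is
a minimal basic $d$-step nilsystem \cite[\S2]{L}.

\item[(F2)] A minimal basic $d$-step nilsystem is conjugate to a subsystem
of a basic $d$-step nilsystem whose group is connected and simply connected
\cite[1.11]{L}.

\item[(F3)] Let $\Gamma$ be a uniform subgroup of a connected, simply
connected nilpotent Lie group $G$ with Lie algebra $\g$. Then
$\exp:\g\to G$ is a diffeomorphism. Moreover $\g$ has a basis
$X_1,\ldots,X_r$ with rational structure constants such that
$\exp X_j\in\Gamma$ for all $j$, and each term $\g^{(k)}$ of the lower
central series $\g=\g^{(1)}\supset\g^{(2)}\supset\cdots$ is spanned by a
final segment of the basis (\cite{Mal}, \cite[Chapters 1 and 5]{CG}).
\end{enumerate}

\subsection{Reduction}

\begin{lem}\label{lem-coord}
Let $A\in\F_{d,0}$. Then there are a $d$-step nilpotent Lie group
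$(\R^r,*)$, weights $w_1,\ldots,w_r\in\{1,\ldots,d\}$, a vector
$\alpha\in\R^r$ and $0<\ep\le1$ with the following properties.
\begin{enumerate}
\item $(sx)*(tx)=(s+t)x$ for all $x\in\R^r$ and $s,t\in\R$.

\item $(x*y)_j=x_j+y_j+q_j(x,y)$, where $q_j$ is a polynomial in the $x_i$
and $y_i$ with $i<j$. It has integer coefficients, no constant term, and
weight at most $w_j$ when $x_i$ and $y_i$ are given the weight $w_i$.

\item $N\Z^r$ is a uniform subgroup of $(\R^r,*)$ for every $N\in\N$.

\item If $n\in\Z$ and $|(n\alpha)*\gamma|<\ep$ for some $\gamma\in\Z^r$,
then $n\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
A neighborhood of a point in an inverse limit contains the preimage of a
neighborhood in one of the factors. So by (F1) and (F2),
$A\supset N(g\Gamma,V)$ for the translation by some $a$ on some $G/\Gamma$,
where $G$ is connected, simply connected and $d$-step nilpotent, and $V$ is
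an open neighborhood of $g\Gamma$. Replacing $a$ by $g^{-1}ag$ and $V$ by
$g^{-1}V$, we may assume that $g$ is the identity.

Take a basis as in (F3), and let $w_j$ be the largest $k$ with
$X_j\in\g^{(k)}$, so that $w_1\le\ldots\le w_r\le d$. Identify $x\in\R^r$
with $\exp(\sum_jx_jX_j)$, and let $\alpha$ correspond to $a$. Then (1)
holds.

By the Campbell--Baker--Hausdorff formula, $x*y-x-y$ is a finite rational
combination of terms
$$z_{i_1}\cdots z_{i_l}\,[X_{i_1},[X_{i_2},\ldots,X_{i_l}]\ldots],
\qquad l\ge2,$$
where each factor $z_i$ is $x_i$ or $y_i$. The bracket lies in
$\g^{(w_{i_1}+\cdots+w_{i_l})}$, so it is a rational combination of those
$X_j$ with $w_j\ge w_{i_1}+\cdots+w_{i_l}$. Since $l\ge2$, any such $j$
exceeds $i_1,\ldots,i_l$. This gives (2) with rational coefficients.
Replacing every $X_j$ by $MX_j$ multiplies the coefficients of degree $l$ by
$M^{l-1}$, so a suitable $M\in\N$ makes them integers.

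The inverse of $x$ is $-x$, so $N\Z^r$ is a discrete subgroup by (2). Given
$x$, we can use (2) to choose $\gamma_1,\ldots,\gamma_r\in N\Z$ in turn so
that $|x*\gamma|\le N/2$. This proves (3).

Finally, each $e_j$ lies in $\Gamma$. If the first $j-1$ coordinates of
$\gamma\in\Z^r$ vanish, then the first $j$ coordinates of
$\gamma*(-\gamma_je_j)\in\Z^r$ vanish. Repeating this step shows that
$\Z^r\subset\Gamma$. Hence (4) holds as soon as $V$ contains the image of
$\{x:|x|<\ep\}$.
\end{proof}

\section{Generalized polynomials}\label{sec-gp}

In this section we recall the definition from \cite{HSY11} and rewrite it
with one variable for each bracket.

\subsection{Definitions}

\begin{de}
For $d\in\N$, the space $GP_d$ of {\em generalized polynomials of degree at
most $d$} is the smallest real vector space of functions $\Z\to\R$ which is
closed under $P\mapsto\nint P$, contains $GP_b$ for $1\le b<d$, and contains
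all products
$$n^{p_0}\nint{P_1(n)}\cdots\nint{P_l(n)}$$
with $p_0,l\ge0$, $1\le p_1,\ldots,p_l<d$, $P_i\in GP_{p_i}$ and
$p_0+\cdots+p_l=d$.
\end{de}

\begin{de}
Fix $d\in\N$. A {\em chain} consists of variables $x_0,\ldots,x_k$ with
weights $w_0=1$ and $w_1,\ldots,w_k\in\{1,\ldots,d\}$, together with
polynomials $f_j(x_0,\ldots,x_{j-1})\in\PP_{w_j}$, $1\le j\le k$, without
constant term. Its {\em solution} is the map $u:\Z\to\Z^{k+1}$ given by
$$u_0(n)=n,\qquad u_j(n)=\nint{f_j(u_0(n),\ldots,u_{j-1}(n))}.$$
\end{de}

For example, $\beta n\nint{\theta n}=f_2(u(n))$ for the chain with
$f_1=\theta x_0$, $f_2=\beta x_0x_1$ and weights $1,1,2$.

\subsection{Reduction to chains}

\begin{lem}\label{lem-chain}
For any $P_1,\ldots,P_l\in GP_d$ there is a chain such that each $P_i$ is
one of the functions $f_j\circ u$.
\end{lem}

\begin{proof}
For $1\le b\le d$ let $R_b$ be the set of functions $f\circ u$, where $u$ is
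the solution of some chain and $f\in\PP_b$ has no constant term. Finitely
many chains can be merged by sharing $x_0$ and listing their other variables
one chain after another. Hence $R_1\subset\ldots\subset R_d$ are vector
spaces containing the function $n$, and $R_bR_{b'}\subset R_{b+b'}$ when
$b+b'\le d$.

If $P=f\circ u\in R_b$, extend the chain by a variable $x_{k+1}$ of weight
$b$, with $f_{k+1}=f$. Then $\nint P=u_{k+1}\in R_b$. It follows by
induction that $GP_b\subset R_b$ for all $b\le d$. Now make this extension
for each $P_i$, and merge the resulting chains.
\end{proof}

\section{Proof of Theorem A}\label{sec-A}

In this section $(\R^r,*)$, $w_j$, $\alpha$ and $\ep$ are given by Lemma
\ref{lem-coord} for a set $A\in\F_{d,0}$.

\subsection{An interpolation lemma}
We show that a line in $\R^r$ which is close to the subgroup $N\Z^r$ at
$d+1$ given rational parameters is close to $\Z^r$ at the parameter $0$. The
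factor $N$ absorbs the denominators in Lagrange's formula.

\begin{lem}\label{lem-int}
Let $s_1,\ldots,s_{d+1}$ be distinct rational numbers. There are $N\in\N$
and $C\ge1$, depending only on these numbers, with the following property.
Suppose that $x,y\in\R^r$, $0<\delta\le1/C$ and
$\gamma^{(1)},\ldots,\gamma^{(d+1)}\in N\Z^r$ satisfy
$$|(x+s_iy)*\gamma^{(i)}|<\delta,\qquad i=1,\ldots,d+1.$$
Then $|x*\gamma|<C\delta$ for some $\gamma\in\Z^r$.
\end{lem}

\begin{proof}
By Lagrange's formula, the coefficients of a real polynomial $p$ of degree
at most $d$ are fixed rational combinations of the values $p(s_i)$. So we
can choose $N$ and $C$ such that for all these polynomials:
\begin{enumerate}
\item[(a)] if every $p(s_i)$ is in $N\Z$, then $p$ has integer coefficients;
\item[(b)] if every $|p(s_i)|$ is less than $\delta$, then all coefficients
of $p$ are less than $C\delta$ in absolute value.
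\end{enumerate}
Let $\lambda:\R\to\R^r$ be the polynomial map of degree at most $d$ with
$\lambda(s_i)=\gamma^{(i)}$. By (a) it has integer coefficients. Put
$\kappa(s)=(x+sy)*\lambda(s)$. Then $|\kappa(s_i)|<\delta$ for all $i$, and
\begin{equation}\label{eq-kappa}
\kappa_j(s)-\lambda_j(s)=x_j+sy_j+q_j\big(x+sy,\lambda(s)\big).
\end{equation}

We prove by induction on $j$ that $\deg\lambda_j\le w_j$ and that all
coefficients of $\kappa_j$ are less than $C\delta$ in absolute value. Assume
this for all smaller indices. By Lemma \ref{lem-coord}(2) and
\S\ref{sec-weights}, the right side of \eqref{eq-kappa} has degree at most
$w_j$. In particular $\deg\kappa_j\le d$, and (b) gives the bound on the
coefficients of $\kappa_j$. In degrees above $w_j$ the polynomials
$\lambda_j$ and $\kappa_j$ have the same coefficients. These are integers of
absolute value less than $C\delta\le1$, so they vanish. Thus
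$\deg\lambda_j\le w_j$, which completes the induction.

Now $\gamma=\lambda(0)$ lies in $\Z^r$, and
$|x*\gamma|=|\kappa(0)|<C\delta$.
\end{proof}

\subsection{Proof of Theorem A}\label{sec-proofA}
Take $N$ and $C$ from Lemma \ref{lem-int} for $s_i=1/i$. Put
$\delta=\ep/C$ and $\Lambda=N\Z^r$. Let $Y=(\R^r,*)/\Lambda$, and let
$W\subset Y$ be the image of $\{x:|x|<\delta\}$, which is an open set. Let
$T$ be the left translation of $Y^{d+1}$ by
$$\Big(\alpha,\frac{\alpha}{2},\ldots,\frac{\alpha}{d+1}\Big),$$
and let $X$ be the orbit closure of $o=(\Lambda,\ldots,\Lambda)$. By Lemma
\ref{lem-coord}(3) and (F1), $(X,T)$ is a minimal $d$-step nilsystem. The
set $U=X\cap W^{d+1}$ is open in $X$ and contains $o$.

Suppose that $U\cap T^{-n}U\cap\ldots\cap T^{-dn}U$ is nonempty. Being open,
it contains a point of the orbit of $o$, which we write as $T^{m+n}o$ with
$m\in\Z$. Then $T^{m+in}o\in U$ for $i=1,\ldots,d+1$. By Lemma
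\ref{lem-coord}(1), the $i$-th coordinate of $T^{m+in}o$ is the coset of
$$\frac{m+in}{i}\,\alpha=n\alpha+s_i\,m\alpha.$$
This coset lies in $W$, so $|(n\alpha+s_im\alpha)*\gamma^{(i)}|<\delta$ for
some $\gamma^{(i)}\in N\Z^r$. Lemma \ref{lem-int}, with $x=n\alpha$ and
$y=m\alpha$, gives $\gamma\in\Z^r$ with $|(n\alpha)*\gamma|<\ep$. Hence
$n\in A$ by Lemma \ref{lem-coord}(4). \qed

\section{Proof of Theorem B(1)}\label{sec-B1}

Let $A\in\F_{d,0}$ and apply Lemma \ref{lem-coord}. Since $q_j$ involves
only coordinates with index below $j$, we can define, for $j=1,\ldots,r$ in
turn,
$$P_j(n)=n\alpha_j+q_j\big(n\alpha,\gamma(n)\big),\qquad
\gamma_j(n)=-\nint{P_j(n)}.$$
Each monomial of $q_j$ contributes to $P_j$ a constant multiple of a product
$$n^{p}\nint{P_{i_1}(n)}\cdots\nint{P_{i_l}(n)},$$
where $i_1,\ldots,i_l<j$ and $1\le p+w_{i_1}+\cdots+w_{i_l}\le w_j$. By
induction on $j$ we get $P_j\in GP_{w_j}\subset GP_d$.

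The $j$-th coordinate of $(n\alpha)*\gamma(n)$ is $P_j(n)-\nint{P_j(n)}$.
So if $\|P_j(n)\|<\ep$ for all $j$, then $n\in A$ by Lemma
\ref{lem-coord}(4). That is, $A\in\F_{GP_d}$. \qed

\section{Proof of Theorem B(2)}\label{sec-B2}

Let $A\in\F_{GP_d}$. By Lemma \ref{lem-chain} there are a chain and
$0<\ep\le\frac12$ such that
\begin{equation}\label{eq-A}
A\supset\{n\in\Z:\|f_j(u(n))\|<\ep\text{ for }j=1,\ldots,k\}.
\end{equation}
In this section $x_0,\ldots,x_k$ and $w_0,\ldots,w_k$ are the variables and
weights of this chain. Define $\Phi:\R^{k+1}\to\R^{k+1}$ by
$$\Phi(x)=\big(x_0,\ x_1-f_1(x_0),\ \ldots,\
x_k-f_k(x_0,\ldots,x_{k-1})\big).$$
For $n\in\Z$ we then have
\begin{equation}\label{eq-crit}
|\Phi(z)-ne_0|<\ep\ \text{ for some }z\in\Z^{k+1}
\quad\Longrightarrow\quad n\in A.
\end{equation}
Indeed, the inequality first gives $z_0=n$. If $z_i=u_i(n)$ for all $i<j$,
it gives $|z_j-f_j(u(n))|<\ep\le\frac12$, so that $z_j=u_j(n)$ and
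$\|f_j(u(n))\|<\ep$. Thus \eqref{eq-A} applies.

It remains to find a $d$-step nilsystem in which a return at time $n$
provides such a point $z$.

\subsection{A group of polynomial maps}
Let $G$ be the set of maps $g:\R^{k+1}\to\R^{k+1}$ of the form
$$g(x)_j=x_j+h_j(x),\qquad h_j\in\PP_{w_j-1},\quad 0\le j\le k,$$
with the coefficients of the $h_j$ as coordinates. Let $\Gamma\subset G$
consist of the maps with integer coefficients. Expanding monomials, we see
that a polynomial map $g$ belongs to $G$ if and only if
\begin{equation}\label{eq-lower}
p\circ g-p\in\PP_{b-1}\qquad\text{for all }b\ge0\text{ and }p\in\PP_b.
\end{equation}

\begin{lem}\label{lem-group}
Under composition, $G$ is a $d$-step nilpotent Lie group and $\Gamma$ is a
uniform subgroup.
\end{lem}

\begin{proof}
If $g,g'\in G$ are given by $(h_j)$ and $(h'_j)$, then $g\circ g'$ is given
by the polynomials
$$h'_j+h_j\circ g'\in\PP_{w_j-1}.$$
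So $G$ and $\Gamma$ are closed under composition. The polynomial
$h_j\circ g'$ depends only on those $h'_i$ with $w_i<w_j$. For a given $g$
we may therefore choose the $h'_j$ one at a time, in order of increasing
weight.

The choice $h'_j=-h_j\circ g'$ gives a right inverse of $g$, which lies in
$\Gamma$ if $g$ does. Hence $G$ and $\Gamma$ are groups. The operations are
polynomial in the coordinates, so $G$ is a Lie group, and $\Gamma$ is
discrete. If instead we obtain $h'_j$ by rounding each coefficient of
$-h_j\circ g'$, then $g'\in\Gamma$ and all coordinates of $g\circ g'$ lie in
$[-\frac12,\frac12]$. Hence $\Gamma$ is cocompact.

Finally, $G$ acts linearly on $\PP_d$ by $p\mapsto p\circ g^{-1}$. The
action is faithful because $\PP_d$ contains every $x_j$. By \eqref{eq-lower}
it is trivial on each quotient $\PP_b/\PP_{b-1}$, $0\le b\le d$. So $G$
embeds in a group of block unitriangular matrices with $d+1$ diagonal
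blocks, and such a group is $d$-step nilpotent.
\end{proof}

\subsection{Proof of Theorem B(2)}
The $j$-th coordinate of $\Phi$ lies in $\PP_{w_j}$. By induction on $j$ the
same holds for $\Psi=\Phi^{-1}$, because
$\Psi_j=x_j+f_j(\Psi_0,\ldots,\Psi_{j-1})$. Hence composition with $\Phi$ or
with $\Psi$ preserves every $\PP_b$.

The translation $\tau(x)=x-e_0$ belongs to $G$. Put
$$a=\Psi\circ\tau\circ\Phi.$$
For $p\in\PP_b$ we have
$$p\circ a-p=\big((p\circ\Psi)\circ\tau-p\circ\Psi\big)\circ\Phi
\in\PP_{b-1},$$
so $a\in G$ by \eqref{eq-lower}. By Lemma \ref{lem-group}, translation by
$a$ on $G/\Gamma$ is a basic $d$-step nilsystem. Since $\Phi(0)=0$, the set
$$V=\{g\Gamma: g\in G,\ |\Phi(g(0))|<\ep\}$$
is an open neighborhood of the point $\Gamma$.

Suppose that $a^n\Gamma\in V$. Then $|\Phi(a^n(\gamma(0)))|<\ep$ for some
$\gamma\in\Gamma$. The point $z=\gamma(0)$ lies in $\Z^{k+1}$, and
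$$\Phi(a^n(z))=\tau^n(\Phi(z))=\Phi(z)-ne_0.$$
So $n\in A$ by \eqref{eq-crit}. Thus $A\supset N(\Gamma,V)$, and
$A\in\F_{d,0}$. \qed

\section{Applications}\label{sec-app}

We finish with the usual consequences of Theorem A, and with an extension
that its proof gives.

\subsection{Syndetic sets}
Let $A\in\F_{d,0}$, take $(X,T)$ and $U$ from Theorem A, and fix $x\in X$.
The set $S=N(x,U)$ is syndetic. If $m,m+n,\ldots,m+dn\in S$, then $T^mx$
lies in $U\cap T^{-n}U\cap\ldots\cap T^{-dn}U$, so $n\in A$. This answers
the Problem.

\subsection{Sets of recurrence}
A set $R\subset\Z$ belongs to $\F_{Bir_d}$ if it meets
$\{n:\bigcap_{i=0}^dT^{-in}U\ne\emptyset\}$ for every minimal system and
every nonempty open set $U$. It belongs to $\F_{Poi_d}$ if it meets
$\{n:\mu(\bigcap_{i=0}^dT^{-in}B)>0\}$ for every invertible probability
preserving system and every set $B$ with $\mu(B)>0$. It belongs to
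$\F_{d,0}^*$ if it meets every member of $\F_{d,0}$.

A minimal system carries an invariant probability measure of full support,
so $\F_{Poi_d}\subset\F_{Bir_d}$. Theorem A gives
$\F_{Bir_d}\subset\F_{d,0}^*$. This proves Corollary D.

\subsection{Other patterns}
For any distinct integers $k_1,\ldots,k_{d+1}$, Theorem A remains true with
the set
$$\{n\in\Z:T^{-k_1n}U\cap\ldots\cap T^{-k_{d+1}n}U\neq\emptyset\}.$$
Adding a constant to all the $k_i$ does not change this set, so we may
assume that they are positive. The argument of \S\ref{sec-proofA} then
applies with $s_i=1/k_i$, the translation by
$(\alpha/k_1,\ldots,\alpha/k_{d+1})$, and the times $m+k_in$.

\end{document}
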